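\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb N}
\newcommand{\EN}{\overline{\mathbb N}}
\newcommand{\E}{\mathcal E}
\newcommand{\x}{\overline{x}}
\newcommand{\bb}{\mathbf b}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wto}{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Convergence of\\ Non-symmetric Diffusion Processes on RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suzuki proved that non-symmetric diffusions with killing on RCD spaces converge in law when the spaces and the coefficients converge. We give a short proof of both of his convergence theorems, without stochastic calculus. A single weighted $L^2$-estimate controls both the oscillation of the paths and the escape of mass, and only weak convergence of the semigroups is needed. The theorem for diffusions started at points is deduced from the theorem for initial densities.
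\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Overview}
This paper concerns the stability of diffusions with drift and killing under pointed measured Gromov (pmG) convergence of spaces satisfying a Riemannian curvature-dimension (RCD) condition. Suzuki established this stability for Brownian motions in \cite{S19} and for non-symmetric diffusions in \cite{S18}.

The proof in \cite{S18} has three parts. Finite-dimensional distributions are treated by Hino's convergence theory for non-symmetric forms \cite{H98}, adapted to varying spaces. Tightness comes from a non-symmetric Lyons--Zheng decomposition: its zero-energy part is identified, and its martingale parts are written as time-changed Brownian motions. Diffusions started at points are handled separately, by Gaussian heat kernel bounds and by extending H\"older functions to an ambient space. T\"olle \cite{T26} has recently given a full account of Hino's theory on varying Hilbert spaces. There tightness is a hypothesis, for which the Lyons--Zheng decomposition is the suggested tool. We know of no other proof of the theorems of \cite{S18}.

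Our proof rests on three observations.
\begin{enumerate}
\item For a Lipschitz function $g$, the exponential moments of $g(S_t)-g(S_s)$ are expressed by the conjugated semigroup $e^{-ag}T_{t-s}e^{ag}$, whose norm is bounded by one differentiation. The choice $a=(t-s)^{-1/2}$ gives Kolmogorov's moment condition, and the same inequality prevents loss of mass at infinity. This replaces all of the stochastic calculus.
\item The law at time $t$ is obtained by applying the dual semigroup to the initial density. So it suffices that the semigroups preserve \emph{weak} convergence, and this follows directly from weak compactness. No general theory of convergence of forms is needed.
\item By H\"older continuity, starting at a point is almost the same as starting from a density on a small ball. This gives both the moment bound and the limit for point starts, without heat kernel bounds or extensions.
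\end{enumerate}
Besides basic Sobolev calculus, volume comparison and textbook probability, we quote two theorems. One is the Mosco convergence of Cheeger energies. The other, for point starts only, is the De Giorgi--Nash--Moser estimate on a fixed space. Both are also inputs of \cite{S18}. We use no result proved in \cite{S18}.

The individual tools are classical. The weighted estimate is due to Gaffney \cite{Ga59} and Davies \cite{D92}; see Gim--Trutnau \cite{GT16} for its use in proving conservativeness of non-symmetric forms. For its use in proving pointwise Gaussian bounds, and through them tightness, see Stroock \cite{St88}. Weak convergence of dual resolvents appears among the equivalent conditions in \cite{T26}. Moving the drift onto a test function, as in Lemma \ref{lem:form}, is done in \cite{S18}. Comparing a point with a small ball is familiar from local limit theorems, e.g.\ \cite{CH08}.

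\subsection{Main Results}
A \emph{p.m.m.\ space} is a complete separable geodesic space with a base point and a Borel measure of full support that is finite on bounded sets. On such a space, under an RCD condition, consider
\begin{equation}\label{eq:form}
\E(f,g)=\frac12\int\langle A\nabla f,\nabla g\rangle\,dm+\int\bigl(\bb_1(f)g+f\bb_2(g)+cfg\bigr)\,dm,\qquad f,g\in\Lip_{bs}.
\end{equation}
Here $A$ is a module morphism of the tangent module, $\bb_1,\bb_2$ are derivations, and $c$ is a function. The terminology is explained in Section \ref{sec:pre}. Put $\EN=\N\cup\{\infty\}$.

\begin{asmp}\label{asmp}
Fix $K\in\mathbb R$ and $N<\infty$. For $n\in\N$, the p.m.m.\ space $\mathcal X_n=(X_n,d_n,m_n,\x_n)$ is either RCD$(K,\infty)$ with $m_n(X_n)=1$, or RCD$^*(K,N)$. Moreover:
\begin{itemize}
\item[(i)] $\mathcal X_n\to\mathcal X_\infty$ in the pmG sense.
\item[(ii)] There are $M,\lambda>0$ such that, for $n\in\EN$ and $i=1,2$, the functions $|A_n|$, $|\bb_i^n|$, $|\dv\bb_i^n|$, $|c_n|$ are at most $M$, the operator $A_n$ is symmetric, and $\langle A_n\nabla f,\nabla f\rangle\ge\lambda|\nabla f|^2$ for $f\in\Lip_{bs}$.
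\item[(iii)] $\int(\bb_i^n(f)+c_nf)\,dm_n\ge0$ for $0\le f\in\Lip_{bs}$, $n\in\EN$, $i=1,2$. Equivalently, $c_n\ge\dv\bb_i^n$.
\item[(iv)] $A_n\to A_\infty$, and $\bb_i^n$, $\dv\bb_i^n$, $c_n$ converge strongly in $L^2$ to $\bb_i^\infty$, $\dv\bb_i^\infty$, $c_\infty$.
\item[(v)] The measures $\nu_n=\phi_nm_n$, $n\in\EN$, are probability measures, and $\phi_n\to\phi_\infty$ weakly in $L^2$.
\end{itemize}
\end{asmp}

By (i), all the $X_n$ lie isometrically in one complete separable space $(X,d)$. The form $\E_n$ determines a diffusion $(S_t,\mathbb P_n^x)$ with lifetime $\zeta$ (Proposition \ref{prop:constr}). For a finite measure $\nu\ll m_n$, put $\mathbb P_n^\nu=\int\mathbb P^x_n\,\nu(dx)$ and define a measure on $C([0,T];X)$ by
\[
\mathbb S^{\nu}_{n,T}(B)=\mathbb P_n^\nu\bigl((S_t)_{t\le T}\in B,\ T<\zeta\bigr).
\]
A hat marks the objects attached to the dual form $\hat\E_n(f,g)=\E_n(g,f)$. Weak convergence of measures on path space is tested against all bounded continuous functions. The following are the two main theorems of \cite{S18}.

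\begin{thm}\label{thm:1}
Let Assumption \ref{asmp} hold and let $T>0$. Then $\mathbb S^{\nu_n}_{n,T}\to\mathbb S^{\nu_\infty}_{\infty,T}$ and $\hat{\mathbb S}^{\nu_n}_{n,T}\to\hat{\mathbb S}^{\nu_\infty}_{\infty,T}$ weakly as sub-probability measures on $C([0,T];X)$.
\end{thm}

\begin{thm}\label{thm:2}
Let Assumption \ref{asmp} (i)--(iv) hold, and let every $\mathcal X_n$ be RCD$^*(K,N)$ with diameter at most $D$. If $\dv\bb_2^n=c_n$ for all $n$, then the law $\mathbb S_n^{\x_n}$ of the diffusion started at $\x_n$ converges weakly to $\mathbb S_\infty^{\x_\infty}$ on $C([0,\infty);X)$. If $\dv\bb_1^n=c_n$ for all $n$, the same holds for the dual diffusions.
\end{thm}

\begin{rem}
(a) In \cite{S18} the $\phi_n$ are also assumed to be uniformly bounded on balls. We do not need this.

(b) In \cite{S18}, $\zeta$ is the minimum of the lifetimes of the process and its dual. Both are realized there as the coordinate process, so this is the lifetime of the path, as above. Realizing them independently would only multiply each measure in Theorem \ref{thm:1} by the total mass of the other.

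(c) Passing to the dual form exchanges $\bb_1$ and $\bb_2$, which preserves Assumption \ref{asmp}. So everything proved below also holds with hats, and we treat only the statements without them.
\end{rem}

\subsection{Organization of the Paper}
Section \ref{sec:pre} contains the definitions and the quoted results, and Section \ref{sec:constr} constructs the diffusions. Section \ref{sec:conv} proves weak convergence of the semigroups, which Section \ref{sec:fdd} applies to finite-dimensional distributions. Section \ref{sec:tight} proves the exponential moment bound and completes the proofs of both theorems.

\section{Notation \& Preliminary Results}\label{sec:pre}
Assumption \ref{asmp} (i)--(iv) is in force from now on. Constants $C$ never depend on $n\in\EN$. The subscripts $b$ and $bs$ mean ``bounded'' and ``bounded with bounded support''. We write $(\cdot,\cdot)_n$ and $\|\cdot\|_{2,n}$ for the inner product and norm of $L^2(m_n)$, and drop $n$ when it is fixed.

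\subsection{Pointed Measured Gromov Convergence}
Condition (i) means that $\x_n\to\x_\infty$ in $X$ and $\int h\,dm_n\to\int h\,dm_\infty$ for $h\in C_{bs}(X)$. The RCD conditions pass to the limit \cite{GMS15,EKS15}. Put
\[
\rho=d(\x_\infty,\cdot),\qquad \chi_R=(2-\rho/R)^+\wedge1 .
\]
We have $m_n(\rho<r)\le Ce^{Cr}$. This is trivial if $m_n(X_n)=1$. Otherwise it follows from the Bishop--Gromov inequality \cite[Proposition 3.6]{EKS15}, since $m_n(B_1(\x_n))$ is bounded. The bound passes to $n=\infty$. Hence we can fix $\kappa>0$ with
\begin{equation}\label{eq:vol}
\sup_{n\in\EN}\|e^{-\kappa\rho}\|_{2,n}<\infty .
\end{equation}

\subsection{Sobolev Calculus and Derivations}
We use the following standard facts on RCD spaces \cite{AGS14,G18,AST17}. The space $W^{1,2}$, with norm $(\|f\|_2^2+\|\nabla f\|_2^2)^{1/2}$, is a Hilbert space in which $\Lip_{bs}$ is dense. Gradients lie in the tangent module, which has a pointwise scalar product. They obey the Leibniz and chain rules, and $\nabla f=0$ a.e.\ on each level set of $f$. The Cheeger energy $\frac12\|\nabla f\|_2^2$ is a quasi-regular Dirichlet form \cite[Theorem 4.1]{Sa14}.

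A module morphism $A$ is a bounded linear map that commutes with multiplication by bounded functions, and $|A|\le M$ means $|AY|\le M|Y|$ a.e. A derivation with $|\bb|\le M$ is a linear map on $\Lip_{bs}$ with $|\bb(f)|\le M|\nabla f|$ a.e. It extends to $W^{1,2}$ and to Lipschitz functions, and obeys the Leibniz and chain rules. Its divergence is defined by $\int\bb(f)\,dm=-\int f\dv\bb\,dm$ for $f\in\Lip_{bs}$. If $\dv\bb$ is bounded, then by density
\begin{equation}\label{eq:ibp}
\int\bigl(\bb(f)g+f\bb(g)+fg\dv\bb\bigr)\,dm=0,\qquad f,g\in W^{1,2}.
\end{equation}

\subsection{Convergence of Functions and Coefficients}
Functions $f_n\in L^2(m_n)$ converge \emph{weakly} to $f\in L^2(m_\infty)$, written $f_n\wto f$, if $\|f_n\|_{2,n}$ is bounded and $(f_n,h)_n\to(f,h)_\infty$ for $h\in C_{bs}(X)$. They converge \emph{strongly} if also $\limsup\|f_n\|_{2,n}\le\|f\|_{2,\infty}$. Three elementary properties will be used freely \cite[Section 3]{AH17}:
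\begin{itemize}
\item Bounded sequences have weakly convergent subsequences. In particular, it suffices to test with $h\in\Lip_{bs}(X)$.
\item Multiplication by a fixed function in $C_b(X)$ preserves weak convergence.
\item If $f_n\wto f$ and $g_n\to g$ strongly, then $(f_n,g_n)_n\to(f,g)_\infty$.
\end{itemize}
We say that $u_n\to u$ \emph{weakly in $W^{1,2}$} if $u_n\wto u$ and $\|\nabla u_n\|_{2,n}$ is bounded. We say that $v_n\to v$ \emph{strongly in $W^{1,2}$} if $v_n\to v$ strongly and $\|\nabla v_n\|_{2,n}\to\|\nabla v\|_{2,\infty}$.

\begin{thm}[Mosco convergence, {\cite[Theorem 6.8]{GMS15}}]\label{thm:mosco}
Along any pmG-convergent sequence of RCD$(K,\infty)$ spaces satisfying \eqref{eq:vol}, weak $W^{1,2}$-limits belong to $W^{1,2}(m_\infty)$, and each $v\in W^{1,2}(m_\infty)$ is the strong $W^{1,2}$-limit of some $v_n\in W^{1,2}(m_n)$.
\end{thm}

We call such $(v_n)$ a \emph{recovery sequence}. As in \cite{S18}, $A_n\to A_\infty$ means that
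\begin{equation}\label{eq:A}
\int\langle A_n\nabla u_n,\nabla v_n\rangle\,dm_n\to\int\langle A_\infty\nabla u,\nabla v\rangle\,dm_\infty
\end{equation}
whenever $u_n\to u$ weakly and $v_n\to v$ strongly in $W^{1,2}$.

Convergence of derivations is defined in \cite{AST17} through the class $\mathcal T=H_{\mathbb Q_+}\mathscr A_{bs}$. It is obtained by applying the heat flow of $X_\infty$ to the boundedly supported elements of an algebra of truncated distance functions. We need only that $\mathcal T\subset\Lip_b(X)$, that $\mathcal T\subset W^{1,2}(m_\infty)$, and that $\mathcal T$ is dense in $L^2(m_\infty)$. Strong $L^2$-convergence $\bb^n\to\bb^\infty$ means that, for $w\in\mathcal T$, $\bb^n(w)\to\bb^\infty(w)$ in measure and $\limsup\|\bb^n(w)\|_{2,n}\le\|\bb^\infty(w)\|_{2,\infty}$. By truncation, this gives $\bb^n(w)\to\bb^\infty(w)$ strongly in $L^2$.

\subsection{H\"older Continuity}\label{subsec:holder}
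This subsection is used only for Theorem \ref{thm:2}. Under its hypotheses each $X_n$ is compact. The Bishop--Gromov inequality and $m_n(X_n)\to m_\infty(X_\infty)>0$ give $\theta>0$ with
\begin{equation}\label{eq:lower}
m_n(B_r(x))\ge r^\theta/C,\qquad x\in X_n,\ 0<r\le1 .
\end{equation}

\begin{thm}[\cite{LS20}; see \cite{St96} for symmetric forms]\label{thm:holder}
On an RCD$^*(K,N)$ space of diameter at most $D$, let $T_t$ be the semigroup of a form \eqref{eq:form} satisfying (ii), (iii) and $\dv\bb_2=c$. There are $C,\beta>0$, depending only on $K,N,D,M,\lambda$, such that for $t>0$ and bounded $f$ the function $T_tf$ has a continuous version with
\[
|T_tf(x)-T_tf(y)|\le C\|f\|_{L^\infty}\Bigl(\frac{d(x,y)}{\sqrt{t\wedge1}}\Bigr)^{\beta}.
\]
\end{thm}

This is the H\"older estimate for weak solutions in \cite{LS20} (Corollary 4.18 of the version cited in \cite{S18}), on cylinders of radius comparable to $\sqrt{t\wedge1}$. The reference form there is taken to be $\|\nabla f\|_2^2$. Its intrinsic metric is $d$ \cite{AGS14}, and it satisfies volume doubling \cite{EKS15} and the Poincar\'e inequality \cite{R12}. The structural conditions on $\E$ follow from (ii), the Leibniz and chain rules, and the Cauchy--Schwarz inequality.

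\section{Construction of Non-Symmetric Dirichlet Forms}\label{sec:constr}
Fix $n\in\EN$. By \eqref{eq:ibp},
\begin{equation}\label{eq:B}
\E(f,g)=\frac12\int\langle A\nabla f,\nabla g\rangle\,dm+(Bf,g),\qquad Bf:=\bb_1(f)-\bb_2(f)+qf,
\end{equation}
where $q=c-\dv\bb_2\ge0$.

\begin{prop}\label{prop:constr}
The closure of \eqref{eq:form} is a quasi-regular local Dirichlet form with domain $W^{1,2}$, and
\begin{equation}\label{eq:coer}
\E(f,f)\ge\frac\lambda2\|\nabla f\|_2^2,\qquad |\E(f,g)|\le C\|f\|_{W^{1,2}}\|g\|_{W^{1,2}} .
\end{equation}
\end{prop}

\begin{proof}
The upper bound is immediate from (ii). By \eqref{eq:ibp} and (iii), the lower-order terms of $\E(f,f)$ sum to $\int(c-\frac12\dv\bb_1-\frac12\dv\bb_2)f^2\,dm\ge0$, which gives the lower bound. So the form norm is equivalent to the $W^{1,2}$-norm. This yields the domain, closedness and the sector condition. It also yields quasi-regularity, which depends only on the domain and its topology. Locality is clear.

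For the Markov property let $v=f^+\wedge1$. Then $\nabla v=0$ a.e.\ outside $\{0<f<1\}$, while $f-v$ and its gradient vanish a.e.\ on that set. So \eqref{eq:B} gives $\E(v,f-v)=\int q(f-1)^+dm\ge0$. Therefore $\E(f+v,f-v)=\E(f-v,f-v)+2\E(v,f-v)\ge0$, and likewise for $\hat\E$.
\end{proof}

We recall what this implies \cite[Chapter I; Theorems IV.3.5, V.1.11]{MR92}. The form has an analytic sub-Markovian contraction semigroup $T_t$ on $L^2$, with adjoint $\hat T_t$. For $t>0$ and $g\in W^{1,2}$, we have $(\frac{d}{dt}T_tf,g)=-\E(T_tf,g)$. The resolvent $G_\alpha f=\int_0^\infty e^{-\alpha t}T_tf\,dt$ is the unique $u\in W^{1,2}$ with $\E(u,g)+\alpha(u,g)=(f,g)$ for all $g\in W^{1,2}$. Finally, there is a Markov process, continuous on $[0,\zeta)$, with $T_tf(x)=\mathbb E^x[f(S_t);t<\zeta]$ for a.e.\ $x$. We use this formula to define $T_tf$ for every Borel $f\ge0$.

\section{Convergence of Non-symmetric Forms}\label{sec:conv}

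\begin{lem}\label{lem:form}
If $u_n\to u$ weakly and $v_n\to v$ strongly in $W^{1,2}$, then $\E_n(u_n,v_n)\to\E_\infty(u,v)$.
\end{lem}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:B}, it suffices to show $B_nu_n\wto B_\infty u$. The sequence $q_nu_n$ is bounded in $L^2$, and $(q_n,hu_n)_n\to(q_\infty,hu)_\infty$ for $h\in C_{bs}(X)$ by (iv). Thus $q_nu_n\wto q_\infty u$.

Now let $\bb^n$ be $\bb^n_1$ or $\bb^n_2$. The sequence $\bb^n(u_n)$ is bounded in $L^2$; let $z$ be its weak limit along a subsequence. For $w\in\mathcal T$, apply \eqref{eq:ibp} to $u_n$ and $\chi_Rw$:
\[
\int\chi_R\bigl(\bb^n(u_n)w+u_n\bb^n(w)+u_nw\dv\bb^n\bigr)\,dm_n=-\int u_nw\,\bb^n(\chi_R)\,dm_n .
\]
On the left, the first term converges by the choice of $z$, and the other two are weak--strong pairings. On the right, $|\bb^n(\chi_R)|\le(M/R)\chi_{2R}$ and $\lim_n\|\chi_{2R}w\|_{2,n}\le\|w\|_{2,\infty}$. Letting $n\to\infty$ and then $R\to\infty$ gives
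\[
\int\bigl(zw+u\bb^\infty(w)+uw\dv\bb^\infty\bigr)\,dm_\infty=0 .
\]
By \eqref{eq:ibp}, this says $(z,w)_\infty=(\bb^\infty(u),w)_\infty$. Since $\mathcal T$ is dense, $z=\bb^\infty(u)$.
\end{proof}

The lemma also holds along subsequences: fill in the missing $u_n$ with a recovery sequence for $u$.

\begin{prop}\label{prop:semi}
If $f_n\wto f$, then $T^n_tf_n\wto T^\infty_tf$ for every $t\ge0$.
\end{prop}

\begin{proof}
Let $\alpha>0$ and $u_n=G^n_\alpha f_n$. Testing the resolvent equation with $u_n$ and using \eqref{eq:coer} shows that $u_n$ is bounded in $W^{1,2}$. Let $u$ be a weak limit along a subsequence; it lies in $W^{1,2}(m_\infty)$ by Theorem \ref{thm:mosco}. Given $v\in W^{1,2}(m_\infty)$, take a recovery sequence $v_n$. By Lemma \ref{lem:form} we may pass to the limit in
\[
\E_n(u_n,v_n)+\alpha(u_n,v_n)_n=(f_n,v_n)_n .
\]
This gives $u=G_\alpha^\infty f$. Hence $G^n_\alpha f_n\wto G^\infty_\alpha f$.

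Fix $h\in\Lip_{bs}(X)$. The functions $F_n(t)=(T^n_tf_n,h)_n$ are uniformly bounded. By \eqref{eq:coer},
\[
|F_n'(t)|\le C\|T^n_tf_n\|_{W^{1,2}},\qquad \frac{d}{dt}\|T^n_tf_n\|_{2,n}^2\le-\lambda\|\nabla T^n_tf_n\|_{2,n}^2 .
\]
So $F_n'$ is bounded in $L^2(0,T)$ for each $T$, and the $F_n$ are equicontinuous. Any locally uniform limit point has Laplace transform $\lim_n(G^n_\alpha f_n,h)_n=(G^\infty_\alpha f,h)_\infty$. It therefore equals $t\mapsto(T^\infty_tf,h)_\infty$.
\end{proof}

\section{Convergence of Finite-dimensional Distributions}\label{sec:fdd}
For $0=t_0<t_1<\dots<t_k=T$ and $f_0,\dots,f_k\in C_b(X)$, we call
\begin{equation}\label{eq:cyl}
F(\gamma)=f_0(\gamma_{t_0})\cdots f_k(\gamma_{t_k})
\end{equation}
a \emph{product function} on $C([0,T];X)$.

\begin{lem}\label{lem:fdd}
Let $\mu_n=\psi_nm_n$, $n\in\EN$, be finite measures with $\psi_n\wto\psi_\infty$. If $f_k$ has bounded support, then $\int F\,d\mathbb S^{\mu_n}_{n,T}\to\int F\,d\mathbb S^{\mu_\infty}_{\infty,T}$.
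\end{lem}

\begin{proof}
Regard $f_0,\dots,f_{k-1}$ as multiplication operators. By the Markov property and duality,
\[
\int F\,d\mathbb S^{\mu_n}_{n,T}=\bigl(\hat T^n_{t_k-t_{k-1}}f_{k-1}\cdots\hat T^n_{t_2-t_1}f_1\hat T^n_{t_1}f_0\,\psi_n,\ f_k\bigr)_n .
\]
Each operator preserves weak convergence, by Proposition \ref{prop:semi} for the dual forms.
\end{proof}

\section{Tightness}\label{sec:tight}

\subsection{Exponential Moments of Increments}
Fix $n\in\EN$. Norms are allowed to be infinite in this subsection.

\begin{lem}[Davies--Gaffney estimate]\label{lem:davies}
If $\psi$ is $\ell$-Lipschitz and $f\ge0$ is Borel, then
\[
\|e^\psi T_tf\|_2\le e^{M(1+\ell)^2t}\|e^\psi f\|_2 .
\]
\end{lem}

\begin{proof}
First let $\psi$ be bounded and $f\in L^2$, and put $v=e^\psi T_tf$. For $t>0$, the Leibniz rule and the symmetry of $A$ give
\begin{align*}
\frac12\frac{d}{dt}\|v\|_2^2&=-\E(e^{-\psi}v,e^\psi v)\\
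&=-\E(v,v)+\frac12\int\langle A(v\nabla\psi),v\nabla\psi\rangle\,dm+\int v^2\bigl(\bb_1(\psi)-\bb_2(\psi)\bigr)\,dm\\
&\le M(1+\ell)^2\|v\|_2^2 .
\end{align*}
Gronwall's lemma proves this case. For unbounded $\psi$ and $f$ bounded with bounded support, truncate $\psi$ and use Fatou's lemma. Monotone convergence then gives all $f\ge0$.
\end{proof}

The next inequality is the main step of the paper.

\begin{lem}\label{lem:key}
Let $\mu=\phi m_n$ be a finite measure, let $g$ be $1$-Lipschitz, and let $0\le s<t\le T$. Then
\[
\mathbb E_n^\mu\Bigl[\exp\frac{|g(S_t)-g(S_s)|}{\sqrt{t-s}};\ t<\zeta\Bigr]\le C_T\,\|e^{\kappa\rho}\phi\|_{2,n},
\]
where $C_T$ depends only on $T$, $M$, $\kappa$ and the supremum in \eqref{eq:vol}.
\end{lem}

\begin{proof}
Let $a=\pm(t-s)^{-1/2}$. Use the Markov property, the Cauchy--Schwarz inequality, and Lemma \ref{lem:davies} first with $\psi=-\kappa\rho$ and then with $\psi=-\kappa\rho-ag$:
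\begin{align*}
\mathbb E^\mu\bigl[e^{a(g(S_t)-g(S_s))};t<\zeta\bigr]
&=\int\phi\,T_s\bigl(e^{-ag}T_{t-s}e^{ag}\bigr)\,dm\\
&\le\|e^{\kappa\rho}\phi\|_2\;e^{M(1+\kappa)^2s}\;\|e^{-\kappa\rho-ag}T_{t-s}e^{ag}\|_2\\
&\le\|e^{\kappa\rho}\phi\|_2\;e^{M(1+\kappa)^2s}\;e^{M(1+\kappa+|a|)^2(t-s)}\;\|e^{-\kappa\rho}\|_2 .
\end{align*}
Since $a^2(t-s)=1$, the exponents are bounded in terms of $T,M,\kappa$. Add the bounds for the two signs of $a$.
\end{proof}

\subsection{A Criterion for Weak Convergence}
We use Kolmogorov's criteria \cite[Theorem 3.23, Corollary 16.9]{K02} in the following form. A process in a complete metric space with $\mathbb E\,d(Y_s,Y_t)^8\le C|t-s|^2$ has a continuous modification. A sequence of continuous $[0,1]$-valued processes satisfying this bound with a common $C$ is tight. The standard embedding into the Hilbert cube gives a version for $X$, which need not be locally compact.

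\begin{lem}\label{lem:crit}
Let $Q_n$, $n\in\EN$, be finite measures on $C([0,T];X)$. Suppose that
\begin{itemize}
\item[(a)] $\int F\,dQ_n\to\int F\,dQ_\infty$ for every product function $F$;
\item[(b)] $\int|g(\gamma_t)-g(\gamma_s)|^8\,dQ_n\le C|t-s|^2$ for all $n,s,t$ and all $1$-Lipschitz $g$.
\end{itemize}
Then $Q_n\to Q_\infty$ weakly.
\end{lem}

\begin{proof}
The total masses converge by (a). If the limit is zero we are done; otherwise we normalize them to $1$. Let $(z_j)$ be dense in $X$, let $g_j=1\wedge d(z_j,\cdot)$, and define
\[
J\gamma=(g_j\circ\gamma)_j\in C([0,T];[0,1])^{\N}.
\]
The map $J$ is a homeomorphism onto its image. Indeed, it is continuous and injective. If $J\gamma^l\to J\gamma$, cover the range of $\gamma$ by finitely many balls $B_\varepsilon(z_j)$ with $\varepsilon<1/2$; then $\sup_td(\gamma^l_t,\gamma_t)\le3\varepsilon$ for large $l$.

By (b), each coordinate of $J_\#Q_n$ is tight, and hence so is $J_\#Q_n$. By (a), its only limit point is $J_\#Q_\infty$. Every open set $U\subset C([0,T];X)$ is the preimage under $J$ of an open set. So $\liminf Q_n(U)\ge Q_\infty(U)$, and the portmanteau theorem concludes the proof.
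\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Fix $R>0$, and put $\mu_n=\chi_R\nu_n$ and $Q_n=\mathbb S^{\mu_n}_{n,T}$. The norms $\|e^{\kappa\rho}\chi_R\phi_n\|_{2,n}$ are bounded. Since $y^8\le8!\,e^{|y|}$, Lemma \ref{lem:key} gives condition (b) of Lemma \ref{lem:crit}.

Also $\rho(\gamma_0)\le2R$ for $Q_n$-a.e.\ $\gamma$. So Lemma \ref{lem:key} with $g=\rho$, $s=0$, $t=T$ gives
\[
\sup_{n\in\EN}Q_n\bigl(\rho(\gamma_T)>L\bigr)\le Ce^{-(L-2R)/\sqrt T}.
\]
Replacing $f_k$ by $\chi_Lf_k$ in \eqref{eq:cyl} therefore changes $\int F\,dQ_n$ by an amount that tends to $0$ as $L\to\infty$, uniformly in $n$. Lemma \ref{lem:fdd} now gives condition (a). Hence $Q_n\to Q_\infty$ weakly.

Finally, $\mathbb S^{\nu_n}_{n,T}-Q_n$ is a non-negative measure of mass at most $1-\int\chi_R\,d\nu_n$. As $n\to\infty$ this bound tends to $1-\int\chi_R\,d\nu_\infty$, which tends to $0$ as $R\to\infty$. \qed

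\subsection{Proof of Theorem \ref{thm:2}}
Here $q_n=0$ for $n\in\EN$, so $T^n_t1=1$ by \eqref{eq:B}. We use the continuous versions from Theorem \ref{thm:holder}. By the Riesz representation theorem, the functionals $f\mapsto T^n_tf(x)$ on $C(X_n)$ form a semigroup of Markov kernels. The diffusion started at an arbitrary point $x\in X_n$ is the Markov process with these kernels. Step 1 shows that it has continuous paths.

For $x\in X_n$ and $0<r\le1$, let $\nu_n^{x,r}$ be the probability measure whose $m_n$-density is proportional to $(r-d(x,\cdot))^+$. By \eqref{eq:lower} this density is at most $Cr^{-\theta}$, so its $L^2$-norm is at most $Cr^{-\theta/2}$. Theorem \ref{thm:holder} gives
\begin{equation}\label{eq:smear}
\Bigl|T^n_tf(x)-\int T^n_tf\,d\nu_n^{x,r}\Bigr|\le C\|f\|_{L^\infty}\Bigl(\frac r{\sqrt{t\wedge1}}\Bigr)^\beta .
\end{equation}

\emph{Step 1: moments.} Let $0<t\le1$, $r=t^{1/2+2/\beta}$, $\mu=\nu_n^{x,r}$ and $g=d(x,\cdot)$. Under $\mathbb P_n^\mu$ we have $g(S_0)\le r\le\sqrt t$. Since $\rho\le C$ on $X_n$, Lemma \ref{lem:key} yields
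\[
\mathbb P_n^\mu\bigl(g(S_t)>t^{1/4}\bigr)\le Cr^{-\theta/2}\exp(1-t^{-1/4})\le Ct^2 .
\]
Hence $\mathbb E_n^\mu[g(S_t)^8]\le t^2+CD^8t^2$. By \eqref{eq:smear} and the choice of $r$,
\[
T^n_t\bigl(d(x,\cdot)^8\bigr)(x)\le Ct^2 .
\]
This holds uniformly in $x\in X_n$, and it is trivial for $t>1$. The Markov property gives
\[
\mathbb E_n^{\x_n}\bigl[d(S_s,S_t)^8\bigr]\le C|t-s|^2 .
\]
So the paths can be taken continuous, and condition (b) of Lemma \ref{lem:crit} holds on each $[0,T]$.

\emph{Step 2: the limit.} Let $F$ be a product function. Since $f_0(\x_n)\to f_0(\x_\infty)$, we may assume $f_0=1$. Then $\mathbb E^x_n[F]=T^n_{t_1}h_n(x)$, where $|h_n|\le\prod_i\sup|f_i|$. Put $\mu_n=\nu_n^{\x_n,r}$. By \eqref{eq:smear},
\[
\bigl|\mathbb E_n^{\x_n}[F]-\mathbb E_n^{\mu_n}[F]\bigr|\le C_F\,r^\beta,\qquad n\in\EN .
\]
For fixed $r$, the densities of $\mu_n$ converge weakly to that of $\mu_\infty$, because $d(\x_n,\cdot)\to d(\x_\infty,\cdot)$ uniformly. So $\mathbb E_n^{\mu_n}[F]\to\mathbb E_\infty^{\mu_\infty}[F]$ by Theorem \ref{thm:1}. Letting $r\to0$ gives condition (a) of Lemma \ref{lem:crit}.

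The laws thus converge on $C([0,T];X)$ for every $T$, which is equivalent to weak convergence on $C([0,\infty);X)$. \qed

\end{document}
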